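\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Schreier spectrum by row and column operations]{Schreier spectrum of the
Hanoi Towers group by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spectra of the finite Schreier graphs of the Hanoi Towers group on three
pegs, found by Grigorchuk and \v{S}uni\'c, are derived by triangularizing one
$3\times3$ block matrix. The triangularization uses only the fact that the
generators are involutions. The spectrum of the limiting graph and the KNS
spectral measure are then obtained by short elementary arguments.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a self-similar graph can sometimes be determined exactly, and
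the answer is then often expressed through the iteration of a polynomial. Groups
acting on rooted trees supply many examples~\cite{BG}. A well known one comes
from the Hanoi Towers Game on three pegs, whose moves generate a group $H$ of
automorphisms of the ternary tree.

The purpose of this note is to give a short, self-contained proof of the theorem
of Grigorchuk and \v{S}uni\'c~\cite{GS06,GS08} on the spectra of the Schreier
graphs of $H$.

The proof in~\cite{GS08} embeds the adjacency matrix in a two-parameter pencil,
takes a Schur complement in a $9\times9$ block matrix, and semi-conjugates the
resulting rational map of the plane to a quadratic polynomial. Amenability is
used to pass to the infinite graph. The geometry behind the semi-conjugacy is
explained by Dang, Grigorchuk and Lyubich~\cite{DGL}.

Two other approaches are available. One is spectral
decimation~\cite{FS,T,MT}, in which certain exceptional eigenvalues have to be
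treated separately. The other, which is the closest to ours, studies the
operation of replacing each vertex of a cubic graph by a triangle. Its effect on
the spectrum is known from the work of Shirai~\cite{S}, Higuchi and
Shirai~\cite{HS}, Zhang, Chen and Chen~\cite{ZCC}, and Quint~\cite{Q}. Koll\'ar
and Sarnak~\cite[Section~2]{KS} discuss the connection with the Hanoi graphs,
whose spectra they credit to both~\cite{GS08} and~\cite{HS}. The shortest
derivation of this kind known to us (see~\cite[Section~2]{FGMR} for graphs
without loops) identifies the new graph with the line graph of a subdivision. It
then uses two incidence matrices, a Schur complement, and two comparisons of the
spectra of $MM^{T}$ and $M^{T}M$.

Here is the theorem. The graphs $\Gamma_n$ and $\Gamma$ are the Schreier graphs
of $H$ on level $n$ of the tree and on the orbit of $000\dots$, respectively.
They are defined in the next section, as is the KNS measure. We write $f^i$ for
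the $i$-th iterate of $f$ and $f^{-i}$ for the inverse image under $f^i$.

\begin{theorem}[Grigorchuk--\v{S}uni\'c]\label{t:main}
Let $f(x)=x^2-x-3$ and, for $m\geq1$, let
\[ a_m=\frac{3^{m-1}+3}{2},\qquad b_m=\frac{3^{m-1}-1}{2}. \]
\begin{enumerate}
\item[(i)] For $n\geq1$, the graph $\Gamma_n$ has exactly $3\cdot2^{n-1}-1$
distinct eigenvalues, and they form the set
\[ \{3\}\ \cup\ \bigcup_{i=0}^{n-1}f^{-i}(0)\ \cup\ \bigcup_{j=0}^{n-2}f^{-j}(-2). \]
The eigenvalue $3$ is simple, each of the $2^i$ points of $f^{-i}(0)$ has
multiplicity $a_{n-i}$, and each of the $2^j$ points of $f^{-j}(-2)$ has
multiplicity $b_{n-j}$.

\item[(ii)] The spectrum of $\Gamma$ is the closure of
$I=\bigcup_{i\geq0}f^{-i}(0)$. The points of $I$ are isolated in the spectrum.
The accumulation points of $I$ form the Julia set $J$ of $f$, which is a Cantor
set.

\item[(iii)] The KNS spectral measure is discrete. It is concentrated on
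$\bigcup_{i\geq0}f^{-i}\{0,-2\}$ and gives mass $\frac{1}{6\cdot3^i}$ to each
point of $f^{-i}\{0,-2\}$.
\end{enumerate}
\end{theorem}

Our proof works directly with the $3\times3$ block form of the adjacency matrix.
Once each block row is multiplied by a suitable factor, all block columns have
the same sum, and the matrix can be made triangular at sight. No auxiliary
parameter, auxiliary graph or matrix inverse is needed, and the multiplicities
are read off from the factors. The infinite graph is handled by comparing it
with $\Gamma_n$ away from two vertices, without amenability and without a second
renormalization argument.

The contribution is this derivation. The recursion it produces
(Proposition~\ref{p:recursion}) is the known triangle replacement formula with a
correction for loops. Clearing an involution by a conjugate factor is a device
familiar from Bass's proof of the Ihara formula~\cite{B}, and our column sum is
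a relative of Quint's intertwining relation~\cite[Section~3]{Q}. Extending
eigenfunctions by zero is standard in analysis on fractals~\cite{T}, bounding
the spectrum by finite approximation appears in~\cite{BG}, and
Lemma~\ref{l:dynamics} is the textbook construction of a Cantor Julia
set~\cite{D}. Everything we use from these sources is proved below.

\section{The group of the game and its Schreier graphs}

Let $X=\{\mathtt0,\mathtt1,\mathtt2\}$ be the set of pegs. A word in $X^n$
records a position of the game with $n$ disks by listing their pegs, from the
smallest disk to the largest. The move between pegs $i$ and $j$ finds the first
letter of the word that belongs to $\{i,j\}$ and exchanges it for the other one.
If there is no such letter, it does nothing. The same rule applies to infinite
words. The group $H$ is generated by the moves $a$, $b$, $c$ associated with the
pairs $\{\mathtt0,\mathtt1\}$, $\{\mathtt0,\mathtt2\}$,
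$\{\mathtt1,\mathtt2\}$, respectively. Each of them is an involution with
exactly one fixed point in $X^n$, namely $\mathtt2^n$, $\mathtt1^n$,
$\mathtt0^n$, respectively.

The graph $\Gamma_n$ has vertex set $X^n$, and $w$ is joined to $a(w)$, $b(w)$
and $c(w)$. Denote the permutation matrices of the generators on
$\mathbb C^{X^n}$ by the same letters, and scalar matrices by scalars. The
adjacency matrix of $\Gamma_n$ is $\Delta_n=a+b+c$, so a loop contributes $1$ to
the diagonal. Sorting the words of length $n+1$ by their first letter gives
\begin{equation}\label{e:blocks}
 \Delta_0=[3],\qquad
 \Delta_{n+1}=\begin{bmatrix} c&1&1\\ 1&b&1\\ 1&1&a\end{bmatrix},
\end{equation}
where the blocks act on $\mathbb C^{X^n}$. Let $\nu_n$ be the probability
measure that gives each eigenvalue of $\Delta_n$ its multiplicity divided by
$3^n$. The \emph{KNS spectral measure} is the weak limit of the $\nu_n$.

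The graph $\Gamma$ is defined in the same way on the $H$-orbit of
$\mathtt0^\infty$. This orbit consists of all words $w\mathtt0^\infty$ with $w$
finite. Indeed, a move changes at most one letter, the edges of $\Gamma_n$ other
than loops persist when $\mathtt0^\infty$ is appended, and $\Gamma_n$ is
connected (this is classical, and also follows from the simplicity of the
eigenvalue $3$). The spectrum of $\Gamma$ is that of the bounded self-adjoint
operator $\Delta=a+b+c$ on $\ell^2(\Gamma)$.

For $n\geq1$, identify $w\in X^n$ with $w\mathtt0^\infty$. Extension by zero
then makes $\mathbb C^{X^n}$ a subspace of $\ell^2(\Gamma)$. Every generator $s$
satisfies $s(w\mathtt0^\infty)=s(w)\mathtt0^\infty$, unless $w$ is $\mathtt1^n$
or $\mathtt2^n$. Therefore
\begin{equation}\label{e:agree}
 \Delta u=\Delta_nu\qquad\text{for all }u\in\mathbb C^{X^n}\text{ with }
 u(\mathtt1^n)=u(\mathtt2^n)=0.
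\end{equation}

\section{The Schreier spectrum}

Let $P_n(x)=\det(x-\Delta_n)$. We begin with a recursion for these polynomials.

\begin{proposition}\label{p:recursion}
For $n\geq0$,
\[ (x+2)\,P_{n+1}(x)=x^{a_{n+1}}(x+2)^{b_{n+1}}\,P_n(f(x)). \]
\end{proposition}

\begin{proof}
Put $q=x(x+2)$ and
\[ A=x+1+a,\qquad B=x+1+b,\qquad C=x+1+c. \]
Since $a^2=1$, we have $A(x+1-a)=(x+1)^2-1=q$, that is, $A(x-a)=q-A$. The same
holds for $b$ and $c$. By~\eqref{e:blocks},
\[
 \begin{bmatrix} C&0&0\\ 0&B&0\\ 0&0&A\end{bmatrix}(x-\Delta_{n+1})=
 \begin{bmatrix} q-C&-C&-C\\ -B&q-B&-B\\ -A&-A&q-A\end{bmatrix}.
\]
Every block column on the right has the sum
\[ q-A-B-C=x(x+2)-3(x+1)-\Delta_n=f(x)-\Delta_n. \]
Add the last two block rows to the first, and then subtract the first block
column from the other two. The determinant is unchanged, and the matrix becomes
\[
 \begin{bmatrix} f(x)-\Delta_n&0&0\\ -B&q&0\\ -A&0&q\end{bmatrix}.
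\]
The permutation $a$ has one fixed point and $(3^n-1)/2$ cycles of length two.
These contribute to $\det A$ the factors $x+2$ and $(x+1)^2-1=q$, respectively.
The same is true for $B$ and $C$, so taking determinants gives
\[ (x+2)^3\,q^{3(3^n-1)/2}\,P_{n+1}(x)=q^{2\cdot3^n}P_n(f(x)). \]
Thus $(x+2)^3P_{n+1}(x)=q^{(3^n+3)/2}P_n(f(x))$, and the claim follows on
dividing by $(x+2)^2$.
\end{proof}

The recursion can be solved at once.

\begin{proposition}\label{p:factorization}
For $n\geq0$,
\[ P_n(x)=(x-3)\prod_{i=0}^{n-1}\bigl(f^i(x)\bigr)^{a_{n-i}}
   \bigl(f^i(x)+2\bigr)^{b_{n-i}}. \]
\end{proposition}

\begin{proof}
We have $P_0(x)=x-3$. Assume the formula for $n$ and substitute $f(x)$ for $x$.
The first factor becomes $f(x)-3=(x-3)(x+2)$, and the others become the factors
with $i\geq1$ in the formula for $n+1$. Proposition~\ref{p:recursion} cancels
the extra $x+2$ and supplies the factors with $i=0$.
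\end{proof}

It remains to locate the roots. Recall that the Julia set $J$ of $f$ is the
boundary of the set $K$ of complex numbers with bounded forward orbit.

\begin{lemma}\label{l:dynamics}
\begin{enumerate}
\item[(a)] The sets $\{3\}$, $f^{-i}(0)$ and $f^{-i}(-2)$, $i\geq0$, are
pairwise disjoint, and $f^{-i}(0)$ and $f^{-i}(-2)$ have $2^i$ points each.
\item[(b)] The set $J$ is a Cantor set. It contains $3$ and all the sets
$f^{-i}(-2)$, it is disjoint from $I$, and it is the set of accumulation points
of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the closed disk $|z-\frac12|\leq\frac52$, which has $[-2,3]$ as a
diameter. Since $f(z)-\frac12=(z-\frac12)^2-\frac{15}4$, a point at distance
$\delta>0$ from $D$ is mapped to a point at distance at least $5\delta$ from
$D$. Hence the compact sets $D_n=f^{-n}(D)$ decrease, and their intersection is
$K$.

On $D$ we have $\operatorname{Re}(z+\frac{13}4)\geq\frac54$. So the two inverse
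branches $g_\pm(z)=\frac12\pm\sqrt{z+13/4}$ are holomorphic there and satisfy
$|g_\pm'|\leq1/\sqrt5$. They map $D$ into $D$, to opposite sides of the line
$\operatorname{Re}z=\frac12$. Consequently $D_n$ is the disjoint union of the
$2^n$ compact pieces $g_{\pm}\circ\dots\circ g_{\pm}(D)$. Each piece has
diameter at most $5^{1-n/2}$, contains two pieces of $D_{n+1}$, and is mapped
bijectively onto $D$ by $f^n$. This gives the cardinalities in~(a) and shows
that $K$ is a Cantor set. In particular $K$ has no interior, so $J=K$.

We have $f(0)=-3\notin D$ and $f(-2)=f(3)=3$. Thus an orbit visits $\{0,-2\}$ at
most once, and the orbit of $3$ never does, which completes~(a). It also follows
that $I$ is disjoint from $J$, while $3$ and the sets $f^{-i}(-2)$ lie in $J$.

Every piece of $D_n$ contains a point of $f^{-n}(0)$, so every point of $J$ is
an accumulation point of $I$. Conversely, each $D_n$ contains all but finitely
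many points of $I$, so every accumulation point of $I$ lies in
$\bigcap D_n=J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) By Lemma~\ref{l:dynamics}(a), the polynomials $x-3$, $f^i(x)$ and $f^i(x)+2$
have simple roots, and no two of them share a root. The eigenvalues and their
multiplicities can therefore be read from Proposition~\ref{p:factorization}. The
only exponent that vanishes is $b_1$, so the number of distinct eigenvalues is
$1+(2^n-1)+(2^{n-1}-1)=3\cdot2^{n-1}-1$.

(ii) By Lemma~\ref{l:dynamics}(b), we have $\overline I=I\cup J$, the points of
$I$ are isolated in $\overline I$, and $J$ is as described. Moreover,
$\overline I$ contains the eigenvalues of every $\Delta_n$. We show that
$\overline I$ is the spectrum of $\Delta$.

Let $\lambda\in f^{-i}(0)$ and $n=i+2$. The $\lambda$-eigenspace of $\Delta_n$
has dimension $a_2=3$, so it contains a nonzero vector that vanishes at
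$\mathtt1^n$ and $\mathtt2^n$. By~\eqref{e:agree}, this is an eigenvector of
$\Delta$. The spectrum is closed, so it contains $\overline I$.

Now let $\lambda$ be a real number at distance $\delta>0$ from $\overline I$. A
finitely supported $u\in\ell^2(\Gamma)$ satisfies the conditions
in~\eqref{e:agree} for all large $n$. Since $\Delta_n$ is symmetric, with
eigenvalues in $\overline I$,
\[ \|(\Delta-\lambda)u\|=\|(\Delta_n-\lambda)u\|\geq\delta\|u\|. \]
By density, $\|(\Delta-\lambda)u\|\geq\delta\|u\|$ for all $u\in\ell^2(\Gamma)$.
A self-adjoint operator that is bounded below in this sense is invertible, so
$\lambda$ is not in the spectrum.

(iii) Let $\nu$ be the discrete measure described in the theorem. Its total mass
is $\sum_{i\geq0}2\cdot2^i/(6\cdot3^i)=1$. For $i<n$,
\[
 \frac{a_{n-i}}{3^n}=\frac1{6\cdot3^i}+\frac3{2\cdot3^n},\qquad
 \frac{b_{n-i}}{3^n}=\frac1{6\cdot3^i}-\frac1{2\cdot3^n}.
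\]
So $\nu_n$ exceeds $\nu$ only at the point $3$, by $3^{-n}$, and at the $2^n-1$
points of $\bigcup_{i<n}f^{-i}(0)$, by $3/(2\cdot3^n)$ at each. As both are
probability measures, adding up the excess gives
\begin{equation}\label{e:rate}
 \sup_E|\nu_n(E)-\nu(E)|=\frac{3\cdot2^n-1}{2\cdot3^n},
\end{equation}
where $E$ ranges over the Borel sets. This tends to $0$, so $\nu_n\to\nu$ in
total variation and hence weakly.
\end{proof}

\section{Further comments}

It is observed in~\cite{GS08}, using amenability, that all orbits of $H$ on the
boundary of the tree have the same spectrum. The proof of~(ii) gives this as
well. Given an infinite word $\xi$, identify $w\in X^n$ with the word obtained
from $\xi$ by replacing its first $n$ letters by $w$. These copies of $X^n$
exhaust the orbit of $\xi$. Equality~\eqref{e:agree} holds for vectors that
vanish at all three constant words, and taking $n=i+3$ provides an eigenspace of
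dimension $a_3=6>3$. The equality also holds for any given finitely supported
vector once the copy of $X^n$ contains its support and the neighbors of its
support. The rest of the argument is unchanged.

The proof of Proposition~\ref{p:recursion} applies to any three involutions
$a,b,c$ of a set of $N$ points. If they have $r$ fixed points in total, and $T$
is the block matrix in~\eqref{e:blocks}, it yields
\[ \det(x-T)=x^{(N+r)/2}(x+2)^{(N-r)/2}\det\bigl(f(x)-a-b-c\bigr). \]
For $r=0$ this is the triangle replacement formula recorded in~\cite{KS}, in the
case of a $3$-edge-colored cubic graph. For the Hanoi graphs $r=3$, so the three
loops account for the difference between $a_m$ and $b_m$, together with the
factor $x+2$ of $f(x)-3$.

Finally, \eqref{e:rate} gives the exact distance from $\nu_n$ to the KNS
measure. Its order, $(2/3)^n$, agrees with the rate of convergence found
in~\cite{DGL}.

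\begin{thebibliography}{99}

\bibitem{BG} L.~Bartholdi and R.~I.~Grigorchuk, \emph{On the spectrum of Hecke
type operators related to some fractal groups}, Proc. Steklov Inst. Math.
\textbf{231} (2000), 1--41.

\bibitem{B} H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice},
Internat. J. Math. \textbf{3} (1992), 717--797.

\bibitem{DGL} N.-B.~Dang, R.~Grigorchuk and M.~Lyubich, \emph{Self-similar
groups and holomorphic dynamics: renormalization, integrability, and spectrum},
Arnold Math. J. \textbf{9} (2023); arXiv:2010.00675.

\bibitem{D} R.~L.~Devaney, \emph{An introduction to chaotic dynamical systems},
2nd ed., Addison-Wesley, 1989.

\bibitem{FGMR} M.~Farrokhi D.~G., E.~Ghorbani, H.~R.~Maimani and F.~Rahimi
Mahid, \emph{Some algebraic properties of Sierpi\'nski-type graphs},
arXiv:1908.04037.

\bibitem{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the
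Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992), 1--35.

\bibitem{GS06} R.~Grigorchuk and Z.~\v{S}uni\'c, \emph{Asymptotic aspects of
Schreier graphs and Hanoi Towers groups}, C. R. Math. Acad. Sci. Paris
\textbf{342} (2006), 545--550.

\bibitem{GS08} R.~Grigorchuk and Z.~\v{S}uni\'c, \emph{Schreier spectrum of the
Hanoi Towers group on three pegs}, Analysis on graphs and its applications,
Proc. Sympos. Pure Math. \textbf{77}, Amer. Math. Soc., 2008, 183--198;
arXiv:0711.0068.

\bibitem{HS} Yu.~Higuchi and T.~Shirai, \emph{Some spectral and geometric
properties for infinite graphs}, Discrete geometric analysis, Contemp. Math.
\textbf{347}, Amer. Math. Soc., 2004, 29--56.

\bibitem{KS} A.~J.~Koll\'ar and P.~Sarnak, \emph{Gap sets for the spectra of
cubic graphs}, Comm. Amer. Math. Soc. \textbf{1} (2021), 1--38;
arXiv:2005.05379.

\bibitem{MT} L.~Malozemov and A.~Teplyaev, \emph{Self-similarity, operators and
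dynamics}, Math. Phys. Anal. Geom. \textbf{6} (2003), 201--218.

\bibitem{Q} J.-F.~Quint, \emph{Analyse harmonique sur le graphe de Pascal},
arXiv:0709.0240; English version in J. Funct. Anal. \textbf{256} (2009),
3409--3460.

\bibitem{S} T.~Shirai, \emph{The spectrum of infinite regular line graphs},
Trans. Amer. Math. Soc. \textbf{352} (2000), 115--132.

\bibitem{T} A.~Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski
gaskets}, J. Funct. Anal. \textbf{159} (1998), 537--567.

\bibitem{ZCC} F.~Zhang, Y.-C.~Chen and Z.~Chen, \emph{Clique-inserted-graphs and
spectral dynamics of clique-inserting}, J. Math. Anal. Appl. \textbf{349}
(2009), 211--225.

\end{thebibliography}

\end{document}
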